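# A short proof of bounded-oscillation unconditionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilworth, Odell, Schlumprecht and Zsák proved that every normalized weakly null sequence has a $(D,d)$-bounded-oscillation-unconditional subsequence with constant $8d+\varepsilon$, whatever the value of $D$. We give a short, self-contained proof with the same constant. The Ramsey-theoretic machinery of the original proof is replaced by one limiting construction and a potential function whose monotonicity is checked in two cases.

## 1. Introduction

As in [DOSZ], Banach spaces are real. For subsets of $\mathbb N$, the notation $E_1<\dots<E_n$ means that every element of $E_j$ is smaller than every element of $E_l$ whenever $j<l$. Empty sets are allowed. For a finitely supported real sequence $a=(a_i)$, put
$$\operatorname{osc}(a,E)=\sup\{|a_i|/|a_j| : i,j\in E,\ a_j\neq0\}.$$

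We prove the main theorem of [DOSZ] (Theorem 6 in the arXiv version, Theorem 2.1 in the journal version).

**Theorem.** *Let $d,D\ge1$ and $\varepsilon>0$. Every normalized weakly null sequence in a Banach space has a basic subsequence $(y_i)$ such that*
$$\Big\|\sum_{i\in E}a_iy_i\Big\|\le(8d+\varepsilon)\Big\|\sum_i a_iy_i\Big\|$$
*whenever $a=(a_i)$ is finitely supported and $E=E_1\cup\dots\cup E_n$ is a nonempty finite set with*
$$E_1<\dots<E_n,\qquad n\le\min E,\qquad \operatorname{osc}(a,E)\le D,\qquad \operatorname{osc}(a,E_j)\le d\quad(1\le j\le n).$$

### Previous work

The theorem extends Elton's near-unconditionality theorem [E] and, apart from the constant, Schreier unconditionality [MR, O]. Other proofs and refinements of these two special cases appear in [AG, LT, CD].

Albiac, Ansorena and Berasategui [AAB] showed that a basis satisfying such an estimate for $D=d=1$ satisfies one for all $D$ and $d$. Their bound is of order $1+\log D$, and they quote [DOSZ] for the bound independent of $D$. To my knowledge, the only previous proof of that bound is the original one.

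That proof uses Nash-Williams' infinite Ramsey theorem and five auxiliary results, numbered 7–11 in the arXiv version:

- the Matching Lemma;
- a diagonal Ramsey theorem for thin families;
- a Schreier version of the Matching Lemma;
- a continuous selection lemma;
- a lemma localizing the supports of functionals.

The main argument then truncates the witnesses to failure using a growth function and carries out three successive stabilizations.

### What is new

The contribution of this paper is the proof. It uses none of the results just listed, and it does not discretize any parameter. We choose witnesses arbitrarily and remove their coordinates one at a time by taking limits. We record how much of each block is lost in these limits. The new ingredient is the potential (6), which combines these losses for two witnesses. It starts above $2$, can always be kept above $2$, and must end at a value at most $2$.

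Several ideas come from earlier work. Testing the functional of one witness on the vector of another comes from [DOSZ], as do the splitting by signs and the passage to a tail. Our rule for choosing which of two sets to extend is a simplified form of the rule in their proof of the Matching Lemma. Diagonalizing from a fixed size to a Schreier condition is as in [O]. Using an ultrafilter along a tree is a standard device; see [T].

Besides the Hahn–Banach and Banach–Alaoglu theorems, we use two textbook facts.

- Every sequence in a compact Hausdorff space has a unique limit along any ultrafilter on $\mathbb N$.
- For each $\eta>0$, every normalized weakly null sequence has a basic subsequence with basis constant at most $1+\eta$ [BP].

## 2. A fixed number of blocks

Let $(x_i)$ be a normalized weakly null sequence in a Banach space $X$. For $f\in X^*$ and a finite set $E$, write $f[E]=\sum_{i\in E}f(x_i)$.

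Fix $n\in\mathbb N$ and $\delta\in(0,1)$. An *$(n,\delta)$-configuration* on a finite set $s\subset\mathbb N$ consists of:

- a vector $u=\sum_{i\in s}a_ix_i$, given by coefficients $a_i\in[-2,2]$, with $\|u\|\le1$;
- a functional $f\in X^*$ with $\|f\|\le1$;
- subsets $E_1<\dots<E_n$ of $s$ and weights $w_1,\dots,w_n\in[\delta,2]$ such that
$$a_i\ge w_j\quad\text{and}\quad f(x_i)\ge0\qquad\text{for all } i\in E_j.$$

Its *mass* is $\sum_{j=1}^n w_jf[E_j]$.

**Proposition.** *Let $c>2$. Every infinite set $N\subset\mathbb N$ has an infinite subset $M$ such that every $(n,\delta)$-configuration on a finite subset of $M$ has mass less than $c$.*

**Proof.** Suppose not. After relabelling we may assume that $N=\mathbb N$. Call a finite set *bad* if it carries a configuration of mass at least $c$, and *good* otherwise. Every infinite set contains a bad set, and finite supersets of bad sets are bad. Therefore
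$$\text{there is no infinite strictly increasing chain of good sets.}\tag{$*$}$$

Write $sm=s\cup\{m\}$ when $m$ is larger than every element of $s$. By $(*)$, we may use well-founded recursion and induction in the following form: the bad sets are the base case, and a good set $s$ is treated after all the sets $sm$.

Fix a nonprincipal ultrafilter on $\mathbb N$. All limits below are taken in $m$ along this ultrafilter. "Almost all $m$" means all $m$ in some member of it.

**Step 1: Taking limits.** To every finite set $s$ we attach a configuration on $s$, denoted by
$$u_s=\sum_{i\in s}a_i^sx_i,\qquad f_s,\qquad (E_j^s)_{j=1}^n,\qquad (w_j^s)_{j=1}^n,$$
together with numbers $p_1^s,\dots,p_n^s\in[0,c/\delta]$ such that
$$\sum_{j=1}^n w_j^sp_j^s=c.\tag{1}$$

If $s$ is bad, choose any configuration of mass at least $c$. Scale its functional down so that the mass is exactly $c$, and put $p_j^s=f_s[E_j^s]$.

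If $s$ is good, put
$$a_i^s=\lim a_i^{sm}\ \ (i\in s),\qquad f_s=\text{weak}^*\text{-}\lim f_{sm},\qquad w_j^s=\lim w_j^{sm},\qquad p_j^s=\lim p_j^{sm}.$$
These limits exist by compactness. Since $s$ is finite, $E_j^{sm}\cap s$ is the same set for almost all $m$. Call this set $E_j^s$.

For good $s$ we also record what happens at the disappearing coordinate $m$. Put
$$\alpha_s=\lim a_m^{sm},\qquad \beta_s=\lim f_{sm}(x_m).$$
Let $\lambda_s=j$ if $m\in E_j^{sm}$ for almost all $m$, and let $\lambda_s=0$ if there is no such $j$. By construction,
$$\lim\|u_{sm}-u_s-\alpha_sx_m\|=0.\tag{2}$$
Since $(x_m)$ is weakly null, $u_{sm}\to u_s$ weakly, and so $\|u_s\|\le1$. The other requirements of a configuration, and (1), pass directly to the limit. This completes the recursion. The inequalities required at the coordinate $m$ also pass to the limit:
$$\lambda_s=j\ge1\quad\Longrightarrow\quad \alpha_s\ge w_j^s\ \text{ and }\ \beta_s\ge0.\tag{3}$$

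**Step 2: What is lost in the limits.** For $1\le j\le n$, put
$$r_j^s=p_j^s-f_s[E_j^s].$$
This is $0$ when $s$ is bad. When $s$ is good, for almost all $m$ we have $E_j^{sm}=E_j^s\cup\{m\}$ if $j=\lambda_s$, and $E_j^{sm}=E_j^s$ otherwise. Hence
$$\lim r_j^{sm}=\begin{cases}r_j^s-\beta_s,& j=\lambda_s,\\ r_j^s,& j\ne\lambda_s.\end{cases}\tag{4}$$
By (3), (4) and induction, $r_j^s\ge0$ for all $s$ and $j$.

We also claim that
$$r_j^s=0\qquad\text{if $s$ is good and } 1\le j<\lambda_s.\tag{5}$$
Fix $1\le j<l\le n$. We show by induction that $r_j^s=0$ whenever $E_l^s\neq\emptyset$, and also whenever $s$ is good and $\lambda_s=l$. This is clear for bad $s$. For good $s$, either assumption gives $E_l^{sm}\neq\emptyset$ for almost all $m$. For these $m$, the induction hypothesis gives $r_j^{sm}=0$. Moreover $m\notin E_j^{sm}$, because $m=\max sm$ and $E_j^{sm}<E_l^{sm}$. Thus $j\neq\lambda_s$, and (4) gives $r_j^s=0$.

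**Step 3: The potential.** For finite sets $s,t$, define the symmetric function
$$\Phi(s,t)=f_s(u_t)+f_t(u_s)+\sum_{j=1}^n\min\{w_j^tr_j^s,\ w_j^sr_j^t\}.\tag{6}$$
Since $u_\emptyset=0$ and $r_j^\emptyset=p_j^\emptyset$, equation (1) gives
$$\Phi(\emptyset,\emptyset)=c>2.$$
If $s$ or $t$ is bad, then all the minima vanish, and so $\Phi(s,t)\le2$.

Suppose now that $\Phi(s,t)>2$, so that $s$ and $t$ are both good. We show that, for some $m$, one of the pairs $(sm,tm)$, $(sm,t)$, $(s,tm)$ also satisfies $\Phi>2$. By symmetry we may assume that $\lambda_s\le\lambda_t$.

*Case 1: $\lambda_s=\lambda_t=j\ge1$.* We extend both sets. Put $A=w_j^t\beta_s$ and $B=w_j^s\beta_t$. Both are nonnegative. By (2) and (3),
$$\lim f_{sm}(u_{tm})=f_s(u_t)+\alpha_t\beta_s\ge f_s(u_t)+A,$$
$$\lim f_{tm}(u_{sm})=f_t(u_s)+\alpha_s\beta_t\ge f_t(u_s)+B.$$
So, in the limit, the first two terms of (6) gain at least $A+B$. By (4), the $j$-th minimum tends to
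$$\min\{w_j^tr_j^s-A,\ w_j^sr_j^t-B\},$$
so it loses at most $A+B$. The other minima are unchanged in the limit. Hence $\lim\Phi(sm,tm)\ge\Phi(s,t)>2$.

*Case 2: $\lambda_s=0$ or $1\le\lambda_s<\lambda_t$.* We extend only $s$. Since $f_{sm}\to f_s$ weak$^*$ and $u_{sm}\to u_s$ weakly,
$$\lim\big(f_{sm}(u_t)+f_t(u_{sm})\big)=f_s(u_t)+f_t(u_s).$$
By (4), the minima with $j\ne\lambda_s$ are unchanged in the limit. If $j=\lambda_s\ge1$, then $r_j^t=0$ by (5), so the $j$-th minimum is $0$ for both $(s,t)$ and $(sm,t)$. Hence $\lim\Phi(sm,t)=\Phi(s,t)>2$.

Starting from $(\emptyset,\emptyset)$, we can therefore extend forever while keeping $\Phi>2$. Both sets always remain good, and at least one of them grows infinitely often. This contradicts $(*)$. $\blacksquare$

## 3. Proof of the Theorem

Choose $\eta\in(0,1)$ so small that $c=2+\eta$ satisfies
$$c(\eta+2dc)\le8d+\varepsilon.$$
We may assume that the given sequence $(x_i)$ is basic with constant at most $1+\eta$. The tail projections of each of its subsequences then have norm at most $c$.

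Put $\delta_k=\eta2^{-k}/D$. By the Proposition, there are infinite sets $M_1\supset M_2\supset\cdots$ such that every $(k,\delta_k)$-configuration on a finite subset of $M_k$ has mass less than $c$. Choose $m_1<m_2<\cdots$ with $m_k\in M_k$, and put $y_k=x_{m_k}$. Then
$$\text{every $(k,\delta_k)$-configuration formed from $(y_i)_{i\ge k}$ has mass less than $c$.}\tag{7}$$

Let $a\neq0$ and $E=E_1\cup\dots\cup E_n$ be as in the Theorem. By homogeneity, assume that $\|\sum_i a_iy_i\|=1/c$. Every tail of this vector has norm at most $1$. Taking differences of consecutive tails gives $|a_i|\le2$ for all $i$.

We first discard the very small coefficients. Let
$$F=\{i\in E:|a_i|\ge\eta2^{-i}\},\qquad\text{so that}\qquad \Big\|\sum_{i\in E\setminus F}a_iy_i\Big\|\le\eta.$$
It suffices to prove
$$\Big\|\sum_{i\in F}a_iy_i\Big\|\le2dc,\tag{8}$$
because then
$$\Big\|\sum_{i\in E}a_iy_i\Big\|\le\eta+2dc\le\frac{8d+\varepsilon}{c}=(8d+\varepsilon)\Big\|\sum_ia_iy_i\Big\|.$$

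Assume that $F\neq\emptyset$, and let $k=\min F$. Then $n\le k$. Since $\operatorname{osc}(a,E)\le D$, we have
$$|a_i|\ge|a_k|/D\ge\delta_k\qquad(i\in F).$$
Put $F_j=F\cap E_j$ for $j\le n$, and $F_j=\emptyset$ for $n<j\le k$. Let $w_j=\min_{i\in F_j}|a_i|$, with $w_j=2$ if $F_j$ is empty. Then $w_j\in[\delta_k,2]$. Since $\operatorname{osc}(a,E_j)\le d$,
$$w_j\le|a_i|\le dw_j\qquad(i\in F_j).$$

Let $u=\sum_{i\ge k}a_iy_i$, and choose a norm-one functional $f$ that norms $\sum_{i\in F}a_iy_i$. For $\sigma=\pm1$, put
$$F_j^\sigma=\{i\in F_j:\ \sigma a_i>0,\ \sigma f(y_i)>0\}.$$
The vector $\sigma u$, the functional $\sigma f$, the sets $F_j^\sigma$ and the weights $w_j$ form a $(k,\delta_k)$-configuration to which (7) applies. Every $i\in F$ with $a_if(y_i)>0$ lies in one of the sets $F_j^\sigma$. Therefore
$$\Big\|\sum_{i\in F}a_iy_i\Big\|=\sum_{i\in F}a_if(y_i)\le d\sum_{\sigma=\pm1}\ \sum_{j=1}^kw_j\sum_{i\in F_j^\sigma}\sigma f(y_i)\le2dc.$$
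This proves (8), and with it the Theorem. $\blacksquare$

## References

[AAB] F. Albiac, J. L. Ansorena and M. Berasategui, *Linear versus nonlinear forms of partial unconditionality of bases*, arXiv:2305.12253.

[AG] S. A. Argyros and I. Gasparis, *Unconditional structures of weakly null sequences*, Trans. Amer. Math. Soc. 353 (2001), 2019–2058; arXiv:math/9911019.

[BP] C. Bessaga and A. Pełczyński, *On bases and unconditional convergence of series in Banach spaces*, Studia Math. 17 (1958), 151–164.

[CD] R. M. Causey and S. J. Dilworth, *Almost isometric constants for partial unconditionality*, arXiv:1509.03782.

[DOSZ] S. J. Dilworth, E. Odell, Th. Schlumprecht and A. Zsák, *Partial unconditionality*, Houston J. Math. 35 (2009), 1251–1311; arXiv:math/0510609.

[E] J. Elton, *Weakly null normalized sequences in Banach spaces*, Ph.D. thesis, Yale University, 1978.

[LT] J. Lopez-Abad and S. Todorcevic, *Pre-compact families of finite sets of integers and weakly null sequences in Banach spaces*, Topology Appl. 156 (2009), 1396–1411; arXiv:math/0510407.

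[MR] B. Maurey and H. P. Rosenthal, *Normalized weakly null sequence with no unconditional subsequence*, Studia Math. 61 (1977), 77–98.

[O] E. Odell, *On Schreier unconditional sequences*, Contemp. Math. 144 (1993), 197–201.

[T] S. Todorcevic, *Introduction to Ramsey Spaces*, Annals of Mathematics Studies 174, Princeton University Press, 2010.
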